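# DECOMPOSITIONS IN STABLE HOMOGENEOUS MODELS WITHOUT SUPERSTABILITY

Claude

*Autonomous unpublished manuscript*

## Abstract

We decompose the $s$-saturated elementary submodels of a stable homogeneous structure along free trees, without assuming superstability, simplicity or the existence of regular types. The hypotheses are a form of ndop together with ndidip. For superstable structures they amount to ndop. For saturated models we determine exactly when decompositions exist. We also prove the main gap for $s$-saturated models, apart from one case, which we isolate.

## 1. Basic definitions and constructions

Hyttinen and Shelah proved that if a homogeneous structure $\mathbf M$ is superstable and has ndop, then each $s$-saturated model is $s$-primary over any of its $s$-decompositions ([HS1] Theorem 5.13). They derived a main gap in [HS2], and Grossberg and Lessmann axiomatized the argument in [GL]. These proofs need superstability, which supplies regular types or a substitute for them. For unsuperstable $\mathbf M$, [HS2] constructs many locally saturated models, but these need not be $s$-saturated.

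For unsuperstable first-order theories, Hart, Pillay and Starchenko [HPS] settled the 1-based case. Laskowski and Shelah [LS] characterized the theories whose *saturated* models have decompositions. Shelah [Sh2] approaches decompositions in strictly stable classes under a continuity assumption on dimension.

Our aim is to remove superstability from the structure theorem. For stable $\mathbf M$ we prove the following.

1. Under strong ndop and ndidip, every $s$-saturated model is $s$-primary and minimal over some $s$-decomposition (Theorem 4.6). If there are enough regular types, ndop and ndidip suffice and every decomposition works (Theorem 4.7). This contains the theorem of [HS1].
2. All saturated models decompose iff $\mathbf M$ has ndop and ndidip (Corollary 5.2).
3. The main gap holds for $s$-saturated models, except possibly when $\mathbf M$ is shallow and has ndop and ndidip but not strong ndop (Corollary 5.4).

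We do not settle the excepted case, and we obtain many models only in successors of stability cardinals.

In place of regular types we use two results: non-orthogonal types have a common part (Theorem 2.3), and types of uniform dimension have bases (Theorem 3.4). The picture is suggested by the dimension theory of injective modules [GB]. Closed sets, the use of stationary sets, and the coding of ranks in deep trees are adapted from [Sh1] and [HS2].

Throughout, $\mathbf M$ is a stable homogeneous monster model as in [HS1], $\lambda=\lambda(\mathbf M)$ and $\kappa=\kappa_r(\mathbf M)$. *Small* means of power $<\kappa$, and tuples are small unless called finite. **By a model we mean an $s$-saturated, i.e. $\lambda$-saturated, elementary submodel.** Juxtaposition denotes union, and to *move* something is to apply an automorphism. We write $X\triangleright_{\mathcal A}Y$ if $d\downarrow_{\mathcal A}X$ always implies $d\downarrow_{\mathcal A}XY$.

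**1.1 Fact.** ([HS1] 1.9, 1.17, 3.2–3.6, 3.14, 5.3, 5.4)

(i) $\kappa\le\lambda$. If $\mathbf M$ is $\xi$-stable, then $\xi^{<\kappa}=\xi$, $\mathbf M$ is $\xi^+$-stable, and each set of power $\le\xi$ lies in a saturated model of power $\xi$.

(ii) Models are $a$-saturated. Over $a$-saturated models, $\downarrow$ is symmetric and transitive and has finite character, and free extensions exist and are unique.

(iii) For $\xi\ge\lambda$ there is an $F^{\mathbf M}_\xi$-primary model over each set, and it is $F^{\mathbf M}_\xi$-prime.

(iv) If $\mathcal B$ is $s$-primary over $\mathcal AX$, then $X\triangleright_{\mathcal A}\mathcal B$.

We write $\mathcal A[X]$ for an $s$-primary model over $\mathcal AX$, chosen inside the ambient model when there is one. We refer to (iv) as *domination*. Symmetry and transitivity give *base change*: if $X\triangleright_{\mathcal A}Y$, $\mathcal A\subseteq\mathcal B$ and $\mathcal B\downarrow_{\mathcal A}X$, then $X\triangleright_{\mathcal B}Y$.

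By a *type* we mean a coherent family $p$ of $\mathbf M$-consistent complete types $p|X$, one for each set $X$, which is invariant under $Aut(B)$ for some small $B$. Such a $B$ is a *base*, and $p$ is *based on* any set which includes a base. By [HS1] Lemma 4.3, for $a$-saturated $\mathcal A$ the free extensions of $t(a,\mathcal A)$ form a type based on $\mathcal A$. We denote it by $a/\mathcal A$. If $\mathcal A$ is a model, this is the only extension based on $\mathcal A$, since parameters can be moved into $\mathcal A$ over its small subsets. A type is *trivial* if it is of the form $x=a$.

By symmetry, types *commute*: if $p,q$ are based on $X$, $a\models p|X$ and $b\models q|Xa$, then $a\models p|Xb$. So products, powers $p^n$, independent families and Morley sequences behave as usual. When $p$ is understood, we call a realization of $p|X$ *generic* over $X$.

**1.2 Lemma.** *(i) Let $X_i$, $i<\kappa$, be increasing, let $p_i$ be based on $X_i$, and let $c_i\in X_{i+1}$ realize $p_i|X_i$. Then for every $d$, some $c_i$ realizes $p_i|X_id$.*

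*(ii) If $\mathcal A_i$, $i<\kappa$, are increasing models, then for every $d$ there is $i$ with $d\downarrow_{\mathcal A_i}\mathcal A_{i+1}$.*

*(iii) An $a$-saturated $\mathcal A$ is a model if each type of a finite tuple based on $\mathcal A$ has, inside $\mathcal A$, a Morley sequence of length $\lambda$ over a base. Hence the union of a chain of models of cofinality $\ge\kappa$ is a model.*

**Proof.** (i) Suppose not. Since $\kappa$ is regular, we may take $d$ and the $c_i$ finite. Pick $\varphi_i$ and $e_i\in X_i$ with $\models\varphi_i(d,c_i,e_i)$ and $\neg\varphi_i(d,x,e_i)\in p_i$. Let $c_i'$ realize $p_i$ over $d$, all the $X_j$, and the earlier $c'_j$. By commutation, $c_i,c_i'$ begin a Morley sequence over $X_i\cup\{c'_j: j<i\}$. Then the tuples $c_ie_i$ and $c'_ie_i$ contradict the definition of $\kappa(\mathbf M)$.

(ii) This follows from (i) by symmetry.

(iii) Let $A\subseteq\mathcal A$ have power $<\lambda$, and extend a given element of $S(A)$ to a type $p$ based on $\mathcal A$. By (i), for each finite $d\in A$ fewer than $\kappa$ terms of the Morley sequence fail to realize $p|d$. So some term realizes $p|A$. $\square$

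By (i), a tuple is independent from all but $<\kappa$ members of a family which is independent over a model. So a set of power $\nu\ge\lambda$ is independent from all but $\le\nu$ members. We refer to this as *weight*.

**1.3 Lemma.** *Let $\Pi$ be a set of types based on $B\subseteq Y$, and let $r$ range over finite products of types from $\Pi$.*

*(i) There is a $B$-independent family $Q$ of realizations of types from $\Pi$ such that $r|BQ\vdash r|YQ$ for all $r$.*

*(ii) Any sequence $u$ can be moved over $B$ so that each subtuple realizing some $r|B$ comes to realize $r|Y$.*

*(iii) Suppose $Y=\mathcal A$ is a model, $x/\mathcal A$ is based on $B$ for all finite $x\in X$, and $r|BX\vdash r|BXc$ for all $r$. If $p\in\Pi$ and $y\in Xc$ realizes $p|B$, then $y\models p|\mathcal A$.*

**Proof.** (i) As long as some realization of some $r|BQ$ is not generic over $BQd$ for a finite $d\in Y$, add it to $Q$. By Lemma 1.2 (i), each $d$ is used $<\kappa$ times, so the process stops.

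(ii) Move $u$ so that $Q$ is generic over $Bu$, and use commutation.

(iii) Move $Q$ over $\mathcal A$ so that $X\downarrow_{\mathcal A}Q$. Then $Q$ is generic over $BX$, hence over $BXc$. So $y\models p|BQ$. $\square$

**1.4 Lemma.** *If $|X|<\lambda$ and $X\triangleright_{\mathcal A}c$, then $t(c,BX)\vdash t(c,\mathcal AX)$ for some $B\subseteq\mathcal A$ of power $<\lambda$.*

**Proof.** Let $\Pi$ consist of the types $y/\mathcal A$ for finite $y\in Xc$. Let $B\subseteq\mathcal A$, $|B|<\lambda$, include a base of each. Suppose $d\models r|BX$, where $r$ is a finite product from $\Pi$. By Lemma 1.3 (ii), we can move $dXc$ over $B$ so that both $dX$ and $Xc$ become generic over $\mathcal A$. After a further move over $\mathcal A$, $Xc$ is back in place. The image of $d$ is independent from $X$ over $\mathcal A$, and hence from $Xc$.

Thus $r|BX\vdash r|BXc$. The same holds for every $c'$ realizing $t(c,BX)$. By Lemma 1.3 (iii), $Xc'$ and $Xc$ have the same type over $\mathcal A$. $\square$

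**1.5 Definition.** A *construction* of $\mathcal N=\bigcup_iX_i$ consists of a model $X_0$ and steps $(X_i,B_i)$, $i>0$, with $B_i\subseteq Z_i=\bigcup_{j<i}X_j$. Each step is of one of two kinds:

- *isolated*: $X_i$ is finite, $|B_i|<\lambda$ and $t(X_i,B_i)\vdash t(X_i,Z_i)$;
- *free*: $B_i$ is a model and $X_i\downarrow_{B_i}Z_i$.

The *step types* are the types $x/B_i$, where $i$ is a free step and $x\in X_i$. A set $Z=\bigcup_{i\in w}X_i$ is *closed* if $0\in w$ and $B_i\subseteq\bigcup_{j\in w\cap i}X_j$ for all $i\in w\setminus\{0\}$. Steps not in $w$ are *outside* $Z$.

Unions of closed sets are closed. Suppose $\mathbf M$ is $\rho$-stable and all $X_i,B_i$ have power $\le\rho$. Then each subset of power $\le\rho$ of the model $\mathcal N$ lies in a closed model of power $\rho$, by a chain of length $\kappa$. This works for two constructions at once.

**1.6 Lemma.** *If $Z$ is closed, then each step $(X_i,B_i)$ outside $Z$ is a step of the same kind over $Z_iZ$.*

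**Proof.** Add the $X_j$ with $i<j\in w$ one at a time, and let $Y\supseteq Z_i$ be the set reached before $X_j$. Then $X_j$ is a step over $YX_i$, and $B_j\subseteq Y$. If both steps are free, use commutation. Otherwise $t(X_i,Y)\cup t(X_j,Y)$ is complete, which suffices. Completeness is clear if $X_j$ is isolated. If $X_i$ is isolated and $X_j$ is free, it follows from domination over $B_j$. $\square$

## 2. Orthogonality

We write $p\perp q$ if, for every $X$ on which both are based, all $a\models p|X$ and $b\models q|X$ satisfy $a\models p|Xb$. A type orthogonal to each factor of a product is orthogonal to the product. Only trivial types are orthogonal to themselves.

When a model $\mathcal A$ is used as a class of types, it stands for the types based on it. We write $X/\mathcal A$ for $\{x/\mathcal A:x\in X\}$. For types or classes of types, $\Pi\le\Pi'$ means that every type orthogonal to $\Pi'$ is orthogonal to $\Pi$. A *part* of $p$ is a non-trivial $r\le p$. Note that then $r\not\perp p$.

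**2.1 Lemma.** *(i) In the definition of $p\perp q$ it suffices to test one model $X$ on which both are based. So our notion agrees with that of [HS1].*

*(ii) Suppose $X\downarrow_{\mathcal A}Y$, $p$ is based on $\mathcal AX$ and $q$ is based on $\mathcal AY$. Then a given base of $q$ in $\mathcal AY$ can be moved into $\mathcal A$ without changing $p$. Hence $p\perp\mathcal A$ implies $p\perp q$.*

*(iii) If $X\triangleright_{\mathcal A}Y$, then $Y/\mathcal A\le X/\mathcal A$.*

*(iv) A type is non-orthogonal to $<\kappa$ members of a pairwise orthogonal family.*

**Proof.** (i) By Lemma 1.3 (ii), a failure over one set gives a failure over each larger set. Given a model $\mathcal A$, we thus get a failure over a small set which includes bases of $p$ and $q$ lying in $\mathcal A$. Move this set into $\mathcal A$ over those bases, and pass to $\mathcal A$.

(ii) Let $B$ and $D$ be the bases, and let $A\subseteq\mathcal A$ be a base of $B/\mathcal A$. If $D'\in\mathcal A$ realizes $t(D,A)$, then it realizes $t(D,AB)$.

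(iii) Use base change and (i).

(iv) Work over a model on which all the types are based. Realizations of pairwise orthogonal types are independent, so weight applies. $\square$

**2.2 Lemma.** *Let $\Pi$ be a set of types based on $\mathcal A$. For each $a$ there are a small $\mathcal A$-independent family $J$ of realizations of types from $\Pi$ and a model $\mathcal B\supseteq\mathcal AJ$ such that $J\triangleright_{\mathcal A}\mathcal B$ and $a/\mathcal B\perp\Pi$.*

**Proof.** Start with $\mathcal A_0=\mathcal A$. If $a/\mathcal A_i\not\perp p\in\Pi$, choose $c_i\models p|\mathcal A_i$ which depends on $a$ over $\mathcal A_i$, and put $\mathcal A_{i+1}=\mathcal A_i[c_i]$. At limits take an $s$-primary model over the union. By Lemma 1.2 (ii), this stops before $\kappa$.

By induction, $J_i=\{c_j:j<i\}$ dominates $\mathcal A_i$. Indeed, $d\downarrow_{\mathcal A}J_ic_i$ gives $dc_i\downarrow_{\mathcal A}J_i$, then $dc_i\downarrow_{\mathcal A}\mathcal A_i$, and then $d\downarrow_{\mathcal A}\mathcal A_ic_i$. Now use Fact 1.1 (iv), which also handles limits. $\square$

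**2.3 Theorem.** *If $p\not\perp q$ are based on $\mathcal A$, then they have a common part based on $\mathcal A$.*

**Proof.** Let $\Xi$ be the class of types orthogonal to $p$ or to $q$. It is invariant over a small $B\subseteq\mathcal A$. So it is enough to find a non-trivial type orthogonal to $\Xi$, and move it into $\mathcal A$ over $B$. Suppose there is none.

**Claim.** There is a set $\Pi\subseteq\Xi$ with $q\le\Pi$.

**Proof.** Let $b\models q|\mathcal A$ and $\mathcal A_0=\mathcal A$. If $b\notin\mathcal A_i$, then $b/\mathcal A_i\not\perp x_i$ for some $x_i\in\Xi$. Moving $x_i$ over $B$ and a base of $b/\mathcal A_i$, we may assume it is based on $\mathcal A_i$. Choose $c_i\models x_i|\mathcal A_i$ and continue as in Lemma 2.2. We reach $b\in\mathcal A_\alpha$ for some $\alpha<\kappa$. Take $\kappa$ copies of $\mathcal A_\alpha$, independent over $\mathcal A$, and let $\Pi$ consist of all the copies of the $x_i$.

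Let $y\perp\Pi$ have base $D$, and put $\mathcal C=\mathcal A[D]$. By weight, some copy is independent from $\mathcal C$ over $\mathcal A$. We may assume it is $\mathcal A_\alpha$ itself. Let $d\models y|\mathcal C$ be arbitrary.

We show by induction that $d\mathcal C\downarrow_{\mathcal A}\mathcal A_i$. If this holds for $i$, then $d$ and $c_i$ are both generic over $\mathcal C\mathcal A_i$. As $y\perp x_i$, we get $d\mathcal C\downarrow_{\mathcal A_i}c_i$. Transitivity and domination give the claim for $i+1$, and domination gives it at limits. So $d\downarrow_{\mathcal C}b$, where $b\models q|\mathcal C$. Thus $y\perp q$. $\square$ Claim.

Enlarge $\mathcal A$ so that all of $\Pi$ is based on it. Let $a\models p|\mathcal A$, and take $J$ and $\mathcal B$ from Lemma 2.2. By the Claim, $q\perp a/\mathcal B$. Write $J=J_1J_2$, where the types of $J_1$ are orthogonal to $p$ and those of $J_2$ are orthogonal to $q$.

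Then $a\downarrow_{\mathcal A}J_1$. So there is $b\models q|\mathcal A$ which depends on $a$ and satisfies $ab\downarrow_{\mathcal A}J_1$. Now successively $b\downarrow_{\mathcal A}J$, $b\downarrow_{\mathcal A}\mathcal B$ and $b\downarrow_{\mathcal A}\mathcal Ba$, a contradiction. $\square$

**2.4 Corollary.** *Let $q$ and the types in $\Pi$ be based on $\mathcal A$. If $q\not\le\Pi$, then $q$ has a part based on $\mathcal A$ which is orthogonal to $\Pi$.*

**Proof.** Apply Lemma 2.2 to $a\models q|\mathcal A$, and let $\Pi_0$ be the small set of types used in $J$. Take $y\perp\Pi$ with $y\not\perp q$. Move it into $\mathcal A$ over bases of $q$ and $\Pi_0$, and let $r$ be a common part of $y$ and $q$ based on $\mathcal A$. Then $r\perp\Pi_0$.

Suppose $r\not\perp p\in\Pi$, and let $v$ be a common part of $r$ and $p$ based on $\mathcal A$. Then $v$ is orthogonal to $\Pi_0$ and to $a/\mathcal B$. So every realization of $v|\mathcal A$ is independent from $J$, from $\mathcal B$, and from $\mathcal Ba$. Thus $v\perp q$, which is absurd as $v\le q$. $\square$

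**2.5 Definition.** $\mathbf M$ has *descent* if every type non-orthogonal to a model $\mathcal A$ has a part based on $\mathcal A$. It has *enough regular types* if every non-trivial type is non-orthogonal to a regular type in the sense of [HS2].

We quote two facts about a regular type $r$, valid for stable $\mathbf M$ ([HS2] 1.2, 1.3). If $r\not\perp t$, then $r\le t$. If $r|\mathcal A$ is regular and $r\not\perp b/\mathcal A$, then $r|\mathcal A$ is realized in $\mathcal A[b]$. Also, superstable structures have enough regular types ([HS2] 1.6).

**2.6 Lemma.** *(i) If $t\not\perp\mathcal A$ has base $D$, then there is an automorphism $f$ with $f(D)\subseteq\mathcal A$ and $f(t)\not\perp t$.*

*(ii) Enough regular types imply descent.*

**Proof.** (i) As in [Sh1] V, take $\kappa$ copies of $D$ independent over $\mathcal A$. The corresponding copies of $t$ are all non-orthogonal to one type based on $\mathcal A$. By Lemma 2.1 (iv), two of them are non-orthogonal. Now use Lemma 2.1 (ii).

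(ii) If $t\not\perp\mathcal A$, then Theorem 2.3 gives a regular $r\le t$ with $r\not\perp\mathcal A$. By (i), $r$ is non-orthogonal to a regular $r'$ based on $\mathcal A$. Then $r'\le r\le t$. $\square$

## 3. Bases

In this chapter we fix a model $\mathcal N$.

**3.1 Definition.** A set $Z\subseteq\mathcal N$ *absorbs* $p$ if $p$ is based on $Z$ and $p^n|Z\vdash p^n|\mathcal N$ for all $n$. For $p$ based on $\mathcal N$, $\dim(p)$ is the least $\nu\ge\lambda$ such that a set of power $\le\nu$ absorbs $p$. A non-trivial $p$ is *uniform* if all its parts based on $\mathcal N$ have the same dimension as $p$.

A submodel $\mathcal B$ on which $p$ is based absorbs $p$ iff $p\perp\mathcal N/\mathcal B$. If $\mathcal N$ is saturated, then every non-trivial type based on it has dimension $|\mathcal N|$.

**3.2 Lemma.** *(i) Suppose $r$ is based on $Z$, $r|Z\vdash r|\mathcal N$, and $t\le r$ is based on a model $\mathcal C\subseteq\mathcal N$. Then $Z\mathcal C$ absorbs $t$. Hence $\dim(t)\le\dim(r)$, and every non-trivial type based on $\mathcal N$ has a uniform part.*

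*(ii) Suppose $\mathcal N$ contains $\nu>\lambda$ realizations of $p$ independent over $\mathcal A\subseteq\mathcal N$, and $t\not\perp p$. Then no set $\mathcal AZ$ with $|Z|<\nu$ absorbs $t$.*

*(iii) Fix a construction of $\mathcal N$. Suppose a closed set $Z$ includes a model on which $t$ is based, and $t$ is orthogonal to the step types of all steps outside $Z$. Then $Z$ absorbs $t$.*

**Proof.** (i) Let $\mathcal B=\mathcal C[Z]$. Then $r\perp\mathcal N/\mathcal B$, so $\mathcal B$ absorbs $t$. By domination, $t^n|\mathcal CZ\vdash t^n|\mathcal B$. For the last assertion take a part of least dimension.

(ii) By weight, one of the realizations is independent from $\mathcal A[Z]$ over $\mathcal A$. So $p\in\mathcal N/\mathcal A[Z]$.

(iii) Go through the steps outside $Z$, using Lemma 1.6. A realization of $t^n|Z$ stays generic, by orthogonality at free steps and by domination at isolated steps. $\square$

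The next lemma replaces the step in the superstable proof where $c$-types are used.

**3.3 Lemma.** *Let $Y\subseteq\mathcal A\subseteq\mathcal N$, let $q$ be based on $Y$, and suppose $q|Y\vdash q|\mathcal A$. Assume that no part of $q$ is absorbed by a set $YX$ with $|X|\le\lambda$. Then for all $c\models q|Y$ and all small $E\subseteq\mathcal N$, some $c'\in\mathcal N$ realizes $q|\mathcal A$ and $t(c,E)$.*

**Proof.** We first find a model $\mathcal C$ of power $\lambda$ with $E\subseteq\mathcal C\subseteq\mathcal N$, and a type $r\supseteq t(c,YE)$ based on $\mathcal C$, such that $r|Y\mathcal C\vdash r|\mathcal N$.

If there is no such pair, we can build increasing models $\mathcal C_i$, $i<\kappa$, and types $r_i$ based on $\mathcal C_i$, such that $r_i|Y\mathcal C_i\subseteq r_j$ for $i<j$ and $r_{i+1}\ne r_i$. Unions of the types $r_i|Y\mathcal C_i$ are $\mathbf M$-consistent by homogeneity, so we can pass limits. A realization of the final union contradicts Lemma 1.2 (ii).

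Now $r\perp q$. Otherwise Theorem 2.3 gives a common part based on $\mathcal N$, and Lemma 3.2 (i) contradicts the assumption.

Let $X\subseteq\mathcal N$ be a base of $r$ which includes $E$. Let $B\subseteq\mathcal A$ be a base of $q$ and of $X/\mathcal A$. Let $c'\in\mathcal N$ realize $r|BX$. Since $r\supseteq q|\mathcal A$, we have $c'\models q|B$. Since $r\perp q$, we have $q^n|BX\vdash q^n|BXc'$ for all $n$. By Lemma 1.3 (iii), $c'\models q|\mathcal A$. $\square$

**3.4 Theorem.** *Let $\mathcal A\subseteq\mathcal N$ have power $\lambda$, and let $p$ be uniform and based on $\mathcal A$, with $\dim(p)>\lambda$. Then there is a Morley sequence $I\subseteq\mathcal N$ of $p$ over $\mathcal A$ such that $\mathcal AI$ absorbs $p$.*

**Proof.** Let $\theta=\dim(p)$, let $W$ be a set of power $\theta$ which absorbs $p$, and list its finite tuples as $y_\alpha$, $\alpha<\theta$. We build $I$ in $\theta$ stages, adding a small set at each. So $|I|<\theta$ during the process.

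At stage $\alpha$, suppose some $c\models p^n|\mathcal AI$ is not generic over $\mathcal AIy_\alpha$. By uniformity, Lemma 3.3 applies to $p^n$, the set $\mathcal AI$ and the model $\mathcal A[I]$. So we may take $c\in\mathcal N$, and we add it to $I$. By Lemma 1.2 (i), after $<\kappa$ repetitions no such $c$ remains.

In the end $p^n|\mathcal AI\vdash p^n|y_\alpha$ for all $\alpha$ and $n$. Hence $p^n|\mathcal AI\vdash p^n|W\vdash p^n|\mathcal N$. $\square$

## 4. Structure of $s$-saturated models

**4.1 Definition.** Let $\mathcal A_0\subseteq\mathcal A_1\cap\mathcal A_2$ and $\mathcal A_1\downarrow_{\mathcal A_0}\mathcal A_2$. Let $\mathcal A_3$ be $s$-primary over $\mathcal A_1\mathcal A_2$, and let $t$ be a non-trivial type based on $\mathcal A_3$.

(i) $\mathbf M$ has *ndop* if always $t\not\perp\mathcal A_1$ or $t\not\perp\mathcal A_2$. This is $\lambda(\mathbf M)$-ndop of [HS1].

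(ii) $\mathbf M$ has *strong ndop* if, whenever $t\perp\mathcal A_0$, some part of $t$ is based on $\mathcal A_1$ or on $\mathcal A_2$.

(iii) $\mathbf M$ has *ndidip* if, whenever a model is $s$-primary over the union of an increasing chain of models, each non-trivial type based on it is non-orthogonal to a member of the chain. For first-order theories see [LS].

Strong ndop implies ndop, and the converse holds under descent. By Lemma 1.2 (iii), only chains of cofinality $<\kappa$ matter in (iii). So for superstable $\mathbf M$, ndidip is automatic and the two forms of ndop agree. All three properties hold if no non-trivial type is orthogonal to a model.

We recall the *$s$-free trees* of [HS1] Definition 5.6. These are trees of models $\mathcal A_u$, of height $\le\omega$, such that:

- the root is $s$-primary over $\emptyset$;
- if $v=u^-$ is the predecessor of $u$, then $\mathcal A_u=\mathcal A_v[a_u]$ with $a_u\notin\mathcal A_v$ finite, and $a_u/\mathcal A_v\perp\mathcal A_{v^-}$ unless $v$ is the root;
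- for any set of successors of $v$, the union of the models at or above them is independent over $\mathcal A_v$ from the union of the other models.

An *$s$-decomposition* of $\mathcal N$ is a maximal $s$-free tree inside $\mathcal N$. By Lemma 1.6 and commutation, the last condition holds iff, in some enumeration with predecessors first, each $\mathcal A_u$ is a free step over $\mathcal A_{u^-}$.

**4.2 Definition.** A type $q$ is a *child* of $p$ if, for some model $\mathcal A$ and some base $D$ of $q$, we have $D/\mathcal A\le p$ and $q\perp\mathcal A$. Let $\Sigma_\beta$ be the class of types all of whose children are $\le\Sigma_{<\beta}=\bigcup_{\beta'<\beta}\Sigma_{\beta'}$, and let $\Sigma=\bigcup_\beta\Sigma_\beta$. We call $\mathbf M$ *shallow* if no non-trivial type is orthogonal to $\Sigma$, and *deep* otherwise. A non-trivial $p$ has *rank* $\beta$ if $p\in\Sigma_\beta$ and $p\perp\Sigma_{<\beta}$.

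The classes $\Sigma_\beta$ are increasing, invariant, and closed under parts. There are at most $\lambda$ types up to conjugacy. So $\Sigma=\Sigma_{<\gamma}$ for some $\gamma<\lambda^+$, which we fix.

If $\mathbf M$ is shallow, then each non-trivial $p$ based on $\mathcal A$ has a ranked part based on $\mathcal A$. To see this, take the least $\beta$ with $p\not\perp\Sigma_\beta$ and apply Theorem 2.3.

Given $\mathcal N$, call a type *good* if it is uniform and, in case $\mathbf M$ is shallow, has a rank. Among the types based on $\mathcal N$, each non-trivial type has a good part, and parts of good types are good.

**4.3 Lemma.** *Assume strong ndop. Let $\mathcal A\subseteq\mathcal B$ have power $\lambda$, and let $t$ be non-trivial with $t\le\mathcal B$ and $t\perp\mathcal A$. Then some part of $t$ has a base $D$ with $\mathcal B\triangleright_{\mathcal A}D$.*

**Proof.** Extend $\mathcal B$ in $\lambda^+$ stages. At each stage add independent realizations of all types which are based on the current model and orthogonal to $\mathcal A$, and take an $s$-primary model. At limits take an $s$-primary model over the union. The result is a model $\mathcal B^*$ with $\mathcal B\triangleright_{\mathcal A}\mathcal B^*$. Let $\mathcal C\supseteq\mathcal A$ be $\lambda^+$-saturated with $\mathcal C\downarrow_{\mathcal A}\mathcal B^*$, and let $\mathcal H$ be $s$-primary over $\mathcal B^*\mathcal C$.

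**Claim.** $\mathcal H$ is $\lambda^+$-saturated.

**Proof.** Otherwise, by Fact 1.1 (iii), there is $c\notin\mathcal H$ such that $t(c,\mathcal H)$ is isolated over a set $E\subseteq\mathcal H$ of power $\le\lambda$. By strong ndop, $c/\mathcal H\not\perp p$ for some $p$ which is either based on $\mathcal C$, or based on $\mathcal B^*$ and orthogonal to $\mathcal A$. In both cases $\mathcal H$ contains a Morley sequence of $p$ of length $\lambda^+$.

Let $e\models p|\mathcal H$ depend on $c$. Enlarge $E$ so that it includes bases of both types and witnesses the dependence. Some $e'\in\mathcal H$ realizes $p|E$. Moving $e$ to $e'$ over $E$ takes $c$ to a realization of $t(c,E)$ which does not realize $t(c,Ee')$, a contradiction. $\square$ Claim.

So after a move over $\mathcal B$, $t$ is based on $\mathcal H$. By strong ndop it has a part $r$ based on $\mathcal B^*$ or on $\mathcal C$. In the second case $r\perp\mathcal B$ by Lemma 2.1 (ii), contradicting $r\le\mathcal B$. So $r$ has a base in $\mathcal B^*$, and we move back. $\square$

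**4.4 Lemma.** *Assume that $\mathbf M$ has strong ndop or that $\mathcal N$ is saturated. Let $\mathcal A\subseteq\mathcal N$ have power $\lambda$, and let $a\in\mathcal N$ be finite. Then there are a model $\mathcal B\subseteq\mathcal N$, $s$-primary over $\mathcal Aa$, and a set $\Pi$ of pairwise orthogonal good types of finite tuples, based on $\mathcal B$ and orthogonal to $\mathcal A$, such that*

*(i) $\mathcal B\le\Pi\cup\mathcal A$;*

*(ii) $\mathcal B$ absorbs each $p\in\Pi$ of dimension $\lambda$.*

*The same holds with $\mathcal A$ and $a$ omitted.*

**Proof.** We build $\Pi$ and a set $C=\mathcal AC_0\subseteq\mathcal N$ in $\lambda$ stages, starting from $C_0=a$. Each stage adds a small set, so $|C_0|<\lambda$ throughout. We maintain $a\triangleright_{\mathcal A}C$. By Lemma 1.4 and saturation:

$(*)$ If $a\triangleright_{\mathcal A}CD$ with $D$ small, and $E\subseteq\mathcal N$ is small, then some $D'\in\mathcal N$ realizes both $t(D,C)$ and $t(D,E)$.

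There are four kinds of tasks.

(a) Realize a given Lascar strong type over a small subset of $C$.

(b) Add one more term to a Morley sequence, over a fixed base, of a given type based on $C$.

Both can be done with a tuple from $\mathcal A[C_0]$.

(c) Given $q$ based on $C$, arrange that $q\le\Pi\cup\mathcal A$. If this fails, Corollary 2.4 gives a part $r$ of $q$ which is based on $\mathcal A[C_0]$ and orthogonal to $\Pi\cup\mathcal A$. If $\mathcal N$ is saturated, $r$ has a good part based on $\mathcal A[C_0]$. Otherwise take any good part $t$ of $r$. Apply Lemma 4.3 to $t$, and then $(*)$ with $E$ a base of $t$.

In either case we obtain a good part of $r$ with a base $D'\subseteq\mathcal N$ such that $a\triangleright_{\mathcal A}CD'$. Add $D'$ to $C$, and add to $\Pi$ a non-trivial restriction of this part to finitely many variables. By Lemma 2.1 (iv), this can be repeated only $<\kappa$ times.

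(d) For each $p\in\Pi$ of dimension $\lambda$, fix a set $W_p$ of power $\lambda$ which absorbs it. Given a finite $y\in W_p$, arrange that $p^n|C\vdash p^n|y$ for all $n$. Suppose $c\models p^n|C$ is not generic over $Cy$. Since $p\perp\mathcal A$, we have $a\triangleright_{\mathcal A}Cc$. So by $(*)$ we may take $c\in\mathcal N$ and add it to $C$. By Lemma 1.2 (i), this can be repeated only $<\kappa$ times.

Since $\lambda^{<\kappa}=\lambda$ and $cf(\lambda)\ge\kappa$, bookkeeping lets us perform every task which arises, and each task (b) $\lambda$ times. Let $\mathcal B$ be the final $C$. It is a model by (a), (b) and Lemma 1.2 (iii). By Lemma 1.4, listing its new elements in order of appearance gives an $s$-construction over $\mathcal Aa$. Tasks (c) and (d) give (i) and (ii).

Without $\mathcal A$ and $a$ there is no domination to maintain, and saturation replaces both $(*)$ and Lemma 4.3. $\square$

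**4.5 Lemma.** *Assume ndop and ndidip. If a model includes an $s$-free tree $(\mathcal A_v)_v$, then it includes a model $\mathcal H$ which is $s$-primary over the tree and satisfies $\mathcal H\le\bigcup_v\mathcal A_v$, the union of the classes $\mathcal A_v$.*

**Proof.** List the nodes with predecessors first, and build a copy of the tree together with models $\mathcal H_i$. Given $\mathcal H_i$, add the next $\mathcal A_v$ freely over $\mathcal A_{v^-}$, and let $\mathcal H_{i+1}=\mathcal H_i[\mathcal A_v]$. At limits take an $s$-primary model over the union.

By Corollary 2.4, ndop gives $\mathcal H_{i+1}\le\mathcal H_i\cup\mathcal A_v$, and ndidip gives $\mathcal H_i\le\bigcup_{j<i}\mathcal H_j$ at limits. The tree is closed in this construction. So by Lemma 1.6 the final model is $s$-primary over it, and hence embeds as required. $\square$

**4.6 Theorem.** *Assume that $\mathbf M$ has strong ndop and ndidip. Then every $s$-saturated model $\mathcal N$ is $s$-primary over an $s$-decomposition, and no proper $s$-saturated submodel of $\mathcal N$ includes this decomposition. For saturated $\mathcal N$, ndop and ndidip suffice.*

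**Proof.** Choose the root, with its set of types, by the last clause of Lemma 4.4. Suppose $(\mathcal A_v,\Pi_v)$ is given. For each $p\in\Pi_v$ of dimension $>\lambda$ take a Morley sequence as in Theorem 3.4, and let $I_v$ be the union of these sequences. By orthogonality, $I_v$ is independent over $\mathcal A_v$. Give $v$ one successor $u$ for each $a_u\in I_v$, and obtain $(\mathcal A_u,\Pi_u)$ by applying Lemma 4.4 to $\mathcal A_v$ and $a_u$.

List the nodes level by level. We check by induction that each $\mathcal A_u$ is a free step over $\mathcal A_v$, where $v=u^-$. Let $G$ be the union of the earlier models which are not at or above $v$. If $v$ is not the root, then $\mathcal A_v\downarrow_{\mathcal A_{v^-}}G$ by Lemma 1.6. So the types in $G/\mathcal A_v$ are based on $\mathcal A_{v^-}$, and hence are orthogonal to $\Pi_v$. Thus $G$ and the members of $I_v$ form an independent family over $\mathcal A_v$. By domination, so do $G$ and the models at the successors of $v$. Hence the tree is $s$-free.

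Let $\mathcal N'\subseteq\mathcal N$ be a model which includes the tree, and take $\mathcal H\subseteq\mathcal N'$ from Lemma 4.5. By Lemma 4.4 (i), $\mathcal A_v\le\bigcup_{w\le v}\Pi_w$. So $\mathcal H\le\bigcup_v\Pi_v$. But $\mathcal H$ absorbs every type in every $\Pi_v$. Hence for $b\in\mathcal N$ we have $b/\mathcal H\perp\mathcal H$, so $b/\mathcal H$ is trivial. Thus $\mathcal H=\mathcal N'=\mathcal N$.

Finally, a tuple of $\mathcal N$ which is independent from the tree over $\mathcal A_v$ is, by domination, independent from $\mathcal N$, and so lies in $\mathcal A_v$. Hence the tree is maximal. $\square$

When regular types are available, the classical argument shows that the choice of the tree is immaterial.

**4.7 Theorem.** *Assume ndop, ndidip and enough regular types. Then every model is $s$-primary over each of its $s$-decompositions.*

**Proof.** Take $\mathcal H\subseteq\mathcal N$ from Lemma 4.5, and suppose $b\in\mathcal N\setminus\mathcal H$. Let $r\le b/\mathcal H$ be regular and based on $\mathcal H$. Let $v$ be minimal with $r\not\perp\mathcal A_v$. By Lemma 2.6 (i) there is a regular $r'\le r$ based on $\mathcal A_v$, and $r'\perp\mathcal A_{v^-}$ if $v$ is not the root. Some $c\in\mathcal H[b]$ realizes $r'|\mathcal H$. Then $\mathcal A_v[c]$ can be added to the tree, a contradiction. $\square$

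**4.8 Theorem.** *Assume that $\mathbf M$ is shallow and has strong ndop and ndidip. Then it has at most $\beth_{\gamma+1}(|\alpha|+\lambda)$ models of power $\aleph_\alpha$ up to isomorphism, where $\gamma<\lambda^+$ is as above.*

**Proof.** In the tree of Theorem 4.6 the types $a_u/\mathcal A_{u^-}$ have ranks. If $w$ is a successor of $u$, then $a_w/\mathcal A_u$ is a child of $a_u/\mathcal A_{u^-}$, so its rank is smaller.

By uniqueness of free extensions, the subtree at and above $u$ is determined over $\mathcal A_{u^-}$ by two data. One is the type of an enumeration of $\mathcal A_u$, for which there are $\le2^\lambda$ choices. The other is the number of successors of $u$ carrying each kind of subtree. By induction there are $\le\beth_{\beta+1}(|\alpha|+\lambda)$ kinds of rank $\beta$, and so $\le\beth_{\gamma+1}(|\alpha|+\lambda)$ kinds of trees.

If two models have trees of the same kind, then primeness embeds one into the other over the tree. By minimality the embedding is onto. $\square$

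## 5. On nonstructure

We write *dop* and *didip* for the failures of ndop and ndidip, and begin with an observation about each.

Let $\mathcal A_0,\dots,\mathcal A_3,t$ witness dop. Domination, base change and Lemma 2.1 (ii) give:

**(A)** If $\mathcal C\supseteq\mathcal A_1$ and $\mathcal A_2\downarrow_{\mathcal A_0}\mathcal C$, then $t\perp\mathcal C$ and $\mathcal A_2\triangleright_{\mathcal C}\mathcal A_3$. The same holds with 1 and 2 exchanged. If $\mathcal A_1\mathcal A_2\downarrow_{\mathcal A_0}\mathcal C$, then $t\perp\mathcal C$.

A witness to didip can be taken to be a chain $(\mathcal A_i)_{i\le\sigma}$, where $\sigma<\kappa$ is regular and $\mathcal A_i$ is $s$-primary over $\bigcup_{j<i}\mathcal A_j$ at limits. The non-trivial type $t$ is based on $\mathcal A_\sigma$ and is orthogonal to each $\mathcal A_i$, $i<\sigma$. Transitivity and domination give:

**(B)** Suppose $i<\sigma$, $\mathcal C\supseteq\mathcal A_i$, and $\mathcal A_{j+1}\downarrow_{\mathcal A_j}\mathcal C$ for $i\le j<k\le\sigma$. Then $\mathcal A_k\downarrow_{\mathcal A_i}\mathcal C$. If $k=\sigma$, then $t\perp\mathcal C$.

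In either case we take $t$ to be a type of a finite tuple. We fix $\rho>\lambda$ such that $\mathbf M$ is $\rho$-stable and the witness has power $\le\rho$. In a construction with all $X_i,B_i$ of power $\le\rho$, Lemma 3.2 (iii) shows that *every type of dimension $>\rho$ is non-orthogonal to a step type*.

**5.1 Theorem.** *If $\mathbf M$ has dop or didip, then no saturated model $\mathcal N$ of power $>\rho^+$ is $s$-primary over an $s$-free tree.*

**Proof.** Suppose it is, and write $\mathcal T_v$ for the models of the tree. Construct $\mathcal N$ by free steps along the tree, followed by isolated steps. We find in $\mathcal N$ a copy of $t$ with a base $D$, and closed models $\mathcal C_k$ with union $Z$, such that for all $k$,
$$t\perp\mathcal C_k\quad\text{and}\quad Z\triangleright_{\mathcal C_k}D.$$

For dop, put a copy of $\mathcal A_0$ and $\rho^+$ independent copies of $\mathcal A_1$ inside a closed model $\mathcal C_1$ of power $\rho^+$. Choose a copy of $\mathcal A_2$ independent from $\mathcal C_1$ over $\mathcal A_0$, and put it inside a closed model $\mathcal C_2$ of power $\rho$. By weight, some copy of $\mathcal A_1$ is independent from $\mathcal C_2$. Embed $\mathcal A_3$ over this pair and use (A).

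For didip, choose inductively copies of the $\mathcal A_i$ and increasing closed models $\mathcal C_i\supseteq\mathcal A_i$ of power $\rho$, with $\mathcal A_{i+1}\downarrow_{\mathcal A_i}\mathcal C_i$. At limits use primeness. Then use (B) and base change.

Since $\dim(t)>\rho$, we have $t\not\perp a_u/\mathcal T_v$ for some $u$ with $v=u^-$. As $t\perp\mathcal C_k$ for all $k$, the node $v$ is outside $Z$. Let $w<v$ be the last node of its branch which is inside $Z$, say $\mathcal T_w\subseteq\mathcal C_k$. By Lemma 1.6, $\mathcal T_v\downarrow_{\mathcal T_w}Z$, and so $\mathcal T_v\downarrow_{\mathcal T_w}\mathcal C_kD$. But $a_u/\mathcal T_v\perp\mathcal T_w$. By Lemma 2.1 (ii), $a_u/\mathcal T_v\perp t$, a contradiction. $\square$

**5.2 Corollary.** *Every saturated model of power $\ge\lambda$ is $s$-primary over an $s$-decomposition iff $\mathbf M$ has ndop and ndidip. Under descent, this holds iff every $s$-saturated model is $s$-primary over an $s$-decomposition.*

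**Proof.** Combine Theorems 4.6 and 5.1. $\square$

**5.3 Theorem.** *Assume that $\mathbf M$ has dop, has didip, or is deep. Then for all large enough $\xi$ such that $\mathbf M$ is $\xi$-stable, there are $2^{\xi^+}$ non-isomorphic models of power $\xi^+$.*

**Proof.** Put $\chi=\xi^+$. For regular $\sigma<\chi$ there are $2^\chi$ subsets of $\{\delta<\chi:cf(\delta)=\sigma\}$ such that $S'\setminus S$ is stationary whenever $S\ne S'$ are among them. For each $\delta$ of cofinality $\sigma$ fix an increasing cofinal sequence $\eta_\delta$ of length $\sigma$.

**Case 1: dop.** Let $\sigma=\rho^+\le\xi$. Over $\mathcal A_0$ take independent copies $U_\varepsilon$ of $\mathcal A_1$ for $\varepsilon\in S$, and $V_j$ of $\mathcal A_2$ for $j<\chi$. Call them *vertices*, and take an $s$-primary model over them. For each *edge* $e=(\varepsilon,j)$ with $j\in\eta_\varepsilon$, choose inside this model a copy $W_e$ of $\mathcal A_3$ over the *ends* $U_\varepsilon,V_j$. Let $t_e$ be the corresponding copy of $t$. Add $\chi$ independent realizations of each $t_e$, as free steps over $W_e$, and let $\mathcal N_S$ be $s$-primary over the result. By Lemma 3.2 (ii), $\dim(t_e)=\chi$.

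Suppose $\mathcal N_S\cong\mathcal N_{S'}$ with $S\neq S'$. Identify the two models, and use primes for the second construction. Call a set *full* if it is closed in both constructions and includes $W_e$, or $W'_e$, whenever it includes both ends. By Lemma 1.6, the vertices outside a closed set are jointly independent from it over the root.

Write the model as a continuous increasing union of full sets $Z_\alpha$, $\alpha<\chi$, of power $\le\xi$, where each $Z_{\alpha+1}$ is a model. For a club of $\alpha$, the vertices inside $Z_\alpha$ are exactly those of index $<\alpha$. Let $\delta\in S'\setminus S$ be a limit point of this club. Then $Z_\delta$ is a model. Let $\mathcal C\supseteq U'_\delta$ be a full model of power $\rho$.

Since $cf(\delta)>\rho$, there is $\alpha<\delta$ in the club such that $\eta_\varepsilon\cap\delta\subseteq\alpha$ whenever $\varepsilon>\delta$ and $U_\varepsilon\subseteq\mathcal C$. Choose $j'\in\eta'_\delta$ such that $V'=V'_{j'}$ is outside $\mathcal CZ_\alpha$. Let $W'$ and $t'$ belong to the edge $(\delta,j')$. By (A),
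$$t'\perp Z_\delta,\qquad t'\perp\mathcal C,\qquad U'_\delta\triangleright_{Z_\delta}W',\qquad V'\triangleright_{\mathcal C}W'.$$
Now $t'$ is non-orthogonal to a step type of the first construction, and $t'\perp\mathcal A_0$. So $t'\not\perp t_e$ for some $e=(\varepsilon,j)$.

Both ends of $e$ lie in $Z_\delta\mathcal C$. For suppose an end $x$ is outside. If the other end lies in $Z_\delta$, then $x\downarrow_{\mathcal A_0}Z_\delta W'$. If it lies in $\mathcal C$, then $x\downarrow_{\mathcal A_0}\mathcal CW'$. If it is outside as well, then the two ends are jointly independent from $\mathcal CW'$ over $\mathcal A_0$. In each case (A) gives $t_e\perp t'$.

By fullness, neither $Z_\delta$ nor $\mathcal C$ includes both ends. As $j<\varepsilon$ and $\delta\notin S$, it follows that $U_\varepsilon\subseteq\mathcal C$, $j<\delta<\varepsilon$, and $V_j$ is outside $\mathcal C$. So $j<\alpha$, and $V_j\triangleright_{\mathcal C}W_e$ by (A). Since $V'\downarrow_{\mathcal A'_0}\mathcal CZ_\alpha$, we get $V'\downarrow_{\mathcal A'_0}\mathcal CW_e$. Again (A) gives $t'\perp t_e$, a contradiction.

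**Case 2: didip.** Let $\sigma$ be the length of the witness and let $\xi\ge\rho$. We build increasing models $\mathcal N_\alpha$, $\alpha<\chi$, of power $\xi$, with $\mathcal N_0\supseteq\mathcal A_0$. We also build coherent copies $\mathcal A_\nu$ of $\mathcal A_i$, where $\nu$ is an increasing sequence of ordinals of length $i<\sigma$, or $\nu=\eta_\delta$ with $\delta\in S$ and $i=\sigma$. Let $t_\delta$ be the copy of $t$ on $\mathcal A_{\eta_\delta}$.

- To get $\mathcal N_{\alpha+1}$, add to $\mathcal N_\alpha$ by free steps the models $\mathcal A_{\nu^\frown\alpha}$ over $\mathcal A_\nu$, for all $\nu$ of length $<\sigma$ with entries $<\alpha$. Add also one realization of $t_\delta$, freely over $\mathcal A_{\eta_\delta}$, for each $\delta\in S$ with $\delta\le\alpha$. Then take an $s$-primary model.
- For limit $\alpha$, let $\mathcal N_\alpha$ be $s$-primary over $Y_\alpha=\bigcup_{\beta<\alpha}\mathcal N_\beta$. For $\nu$ cofinal in $\alpha$, choose $\mathcal A_\nu\subseteq\mathcal N_\alpha$ by primeness.

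The powers remain $\xi$ because $\xi^{<\sigma}=\xi$. Let $\mathcal N_S$ be the union.

**Claim.** Let $cf(\delta)=\sigma$. Then $\delta\in S$ iff some type of dimension $\chi$ is based on a submodel $s$-primary over $Y_\delta$ and is orthogonal to every $\mathcal N_\beta$, $\beta<\delta$.

**Proof.** If $\delta\in S$, then $t_\delta$ is such a type, by (B) and Lemma 3.2 (ii). Suppose $\delta\notin S$, and let $q$ be such a type, based on $\mathcal H$. Each step type is based on some $\mathcal A_\nu$. The initial segment $\nu_0$ of $\nu$ below $\delta$ is bounded in $\delta$, so $q\perp\mathcal A_{\nu_0}$. By (B), $\mathcal A_\nu\downarrow_{\mathcal A_{\nu_0}}Y_\delta$, and by domination $\mathcal A_\nu\downarrow_{\mathcal A_{\nu_0}}\mathcal H$. So $q$ is orthogonal to all step types. By Lemma 3.2 (iii), $\dim(q)\le\xi$, a contradiction. $\square$ Claim.

An isomorphism $\mathcal N_S\cong\mathcal N_{S'}$ matches the sets $Y_\alpha$ on a club. By the Claim, $S$ and $S'$ agree on its limit points, so $S=S'$.

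**Case 3: $\mathbf M$ is deep and has ndop.** Let $\xi>\lambda^+$, and let $\Delta$ be the class of non-trivial types orthogonal to $\Sigma$. Each $p\in\Delta$ has a child in $\Delta$. Indeed, $p\notin\Sigma_\gamma$, so some child $q$, witnessed by $\mathcal A$ and $D$, is non-orthogonal to $\Delta$. By Theorem 2.3, $q$ has a part in $\Delta$ based on $\mathcal A[D]$, and this part is a child of $p$.

Define models $\mathcal A_n$ of power $\lambda^+$ and sets $\Pi_n\subseteq\Delta$ based on $\mathcal A_n$ as follows. Let $\Pi_0$ be a singleton. Let $\mathcal A_{n+1}=\mathcal A_n[J_n]$, where $J_n$ is independent over $\mathcal A_n$ and consists of $\lambda^+$ realizations of each type in $\Pi_n$. Let $\Pi_{n+1}$ consist of all types in $\Delta$ which are based on $\mathcal A_{n+1}$ and orthogonal to $\mathcal A_n$. Then $\mathcal A_{n+1}/\mathcal A_n\le\Pi_n$. By Corollary 2.4,
$$\mathcal A_{n+1}\le\Pi_{n+1}\cup\mathcal A_n\cup\Sigma.$$

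Let $r\le\Pi_n$ be non-trivial. Take a child of $r$ in $\Delta$, witnessed by $\mathcal A$ and $D$, and put $s=D/\mathcal A\le r$. We are free to move $s$ over a base of $r$.

**Claim 1.** Suppose $s$ is based on $\mathcal C\supseteq\mathcal A_n$ and $\mathcal C\downarrow_{\mathcal A_n}\mathcal A_{n+1}$. Then $\mathcal C[\mathcal A_{n+1}]$ contains some $D'\models s|\mathcal C$, and there is a type $q$ based on $D'$ with $q\perp\mathcal C$ and $q\not\perp\Pi_{n+1}$. In particular $\Pi_{n+1}\neq\emptyset$.

**Proof.** Each part of $s$ is non-orthogonal to $\Pi_n$. So Lemmas 3.2 (ii) and 3.3, applied inside $\mathcal C[\mathcal A_{n+1}]$, give $D'$. Let $q\in\Delta$ be the copy of the child on $D'$. To see that $q\perp\mathcal C$, take $D$ generic over a model including $\mathcal A\mathcal C$ and apply Lemma 2.1 (ii). By ndop, $q\not\perp\mathcal A_{n+1}$. Since $q\perp\mathcal A_n\cup\Sigma$, we get $q\not\perp\Pi_{n+1}$. $\square$ Claim 1.

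For $X\subseteq\chi\setminus\{0\}$, let $T_X$ be the following well-founded tree. Its root has rank $\chi$. For each $\beta'<\beta$, a node of rank $\beta$ has $\chi$ successors of rank $\beta'$ if $\beta\in X\cup\{\chi\}$, and $\xi$ such successors otherwise. At each node $u$ of level $n$ put a copy $(\mathcal A_u,\Pi_u)$ of $(\mathcal A_n,\Pi_n)$, as a free step over $\mathcal A_{u^-}$. Let $\mathcal N_X$ be $s$-primary over the union.

By Lemma 2.1 (ii), $\Pi_u\perp\Pi_v$ for $u\ne v$. Below, all nodes have positive rank. Lemma 3.2 (ii) and (iii) give two facts about non-trivial types $r$ based on $\mathcal N_X$:

- if $r\le\Pi_u$, then $\dim(r)$ is the number of successors of $u$;
- if $\dim(r)>\lambda^+$, then $r\not\perp\Pi_u$ for some $u$.

Suppose $\mathcal N_X=\mathcal N_{X'}$, after identification.

**Claim 2.** If $\Pi_u\not\perp\Pi'_{u'}$, then $rk(u)\le rk(u')$.

**Proof.** We use induction on $rk(u')$. Let $r\le\Pi_u,\Pi'_{u'}$ be non-trivial, and choose $s$ for $r$ as above, both based on $\mathcal N_X$. Let $\mathcal C$ be a model of power $\lambda^+$, closed in both constructions, which includes $\mathcal A_u$, $\mathcal A'_{u'}$ and a base of $s$.

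Given $0<\beta<rk(u)$, choose a successor $v$ of $u$ of rank $\beta$ outside $\mathcal C$. Apply Claim 1 to $\mathcal A_v$ to get $D'$ and $q$. A common part of $q$ and a member of $\Pi_v$ has dimension $\ge\xi$. So for some $v'$, both $q$ and $\Pi_v$ are non-orthogonal to $\Pi'_{v'}$.

Since $q\perp\mathcal C$, the node $v'$ is outside $\mathcal C$. Let $w'<v'$ be the last node of its branch inside $\mathcal C$. Then $\mathcal A'_{v'}\downarrow_{\mathcal A'_{w'}}\mathcal C$. The model at the successor of $w'$ dominates the rest of the branch over $\mathcal A'_{w'}$, so $\mathcal A'_{v'}/\mathcal C\le\Pi'_{w'}$.

If $w'\ne u'$, then $s\perp\Pi'_{w'}$, so $D'\downarrow_{\mathcal C}\mathcal A'_{v'}$. Then $q\perp\Pi'_{v'}$ by Lemma 2.1 (ii), which is false. Hence $w'=u'$, and by induction $\beta\le rk(v')<rk(u')$. $\square$ Claim 2.

Now let $0<\beta<\chi$, and let $u\in T_X$ have rank $\beta$. Then $\Pi_u\not\perp\Pi'_{u'}$ for some $u'$. By Claim 2 and symmetry, $rk(u')=\beta$. A common part has dimension $\chi$ iff $\beta\in X$, and also iff $\beta\in X'$. So $X=X'$. $\square$

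**5.4 Corollary.** *Let $\mathbf M$ be stable. At least one of the following holds.*

*(i) For all large enough stability cardinals $\xi$, there are $2^{\xi^+}$ non-isomorphic $s$-saturated models of power $\xi^+$.*

*(ii) There is $\gamma<\lambda^+$ such that, for all $\alpha$, there are at most $\beth_{\gamma+1}(|\alpha|+\lambda)$ $s$-saturated models of power $\aleph_\alpha$ up to isomorphism.*

*(iii) $\mathbf M$ is shallow and has ndop and ndidip, but not strong ndop.*

*Case (iii) cannot occur under descent, and in particular not if there are enough regular types.*

**Proof.** Combine Theorems 4.8 and 5.3 with Lemma 2.6. $\square$

Two problems remain.

**5.5 Question.** In case (iii), must (i) or (ii) hold? We do not claim that strong ndop is necessary for the conclusion of Theorem 4.6. What is the exact condition?

**5.6 Question.** For unsuperstable $\mathbf M$, does Theorem 4.6 have a version for $a$-saturated models?
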